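\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[A Short Proof of the Strong Maximum Principle]
{A Short Proof of the Strong Elliptic Maximum Principle for Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the strong elliptic maximum principle of
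Savas-Halilaj and Smoczyk for sections with values in a parallel convex subset of a
vector bundle. A single application of the second derivative test shows that the
normal vectors of the convex set along the section are preserved by parallel
transport. Both conclusions of the theorem follow from this. No other maximum
principle and no theory of viscosity solutions is used.
\end{abstract}

\maketitle

\section{Introduction}

A strong maximum principle for an elliptic system says that a solution with values
in a convex set cannot touch the boundary of that set at an interior point of its
domain without staying in the boundary. The scalar case is due to E.~Hopf
\cite{hopf}. For systems, H.~Weinberger \cite{weinberger} proved such a result under
a regularity condition on the convex set. X.~Wang \cite{wang} treated sets of class
$C^2$ by applying the scalar principle to the distance from the solution to the
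boundary. L.C.~Evans \cite{evans} reached arbitrary convex sets by showing that this
distance is a viscosity supersolution and appealing to the strong maximum principle
of F.~Da~Lio \cite{dalio}.

A.~Savas-Halilaj and K.~Smoczyk \cite{ss} formulated the principle for vector
bundles, in the framework of R.~Hamilton \cite{hamilton}, and applied it to minimal
maps. The purpose of this note is to prove their theorem directly.

Let $M$ be a connected Riemannian manifold, possibly with boundary, and let $E$ be a
real vector bundle of finite rank over $M$ with a bundle metric $\ip{\cdot}{\cdot}$
and a metric connection $\nabla$. Sections and tensors are understood to be smooth.
Given a positive definite symmetric tensor $a\in\Gamma(TM\otimes TM)$ and a vector
field $b$, put
\begin{equation}\label{op}
\LL=\sum_{i,j}a^{ij}\nabla^2_{e_i,e_j}+\nabla_b, \tag{$\ast$}
\end{equation}
where $\{e_i\}$ is a local frame of $TM$. The same formula defines $\LL$ on
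functions.

\begin{definition}\label{defn}
Let $K\subset E$ be a closed set whose fibers $K_x=K\cap E_x$ are convex.
\begin{enumerate}[(i)]
\item
A unit vector $\xi\in E_x$ is an outward normal at $y\in K_x$ if
$\ip{z-y}{\xi}\le 0$ for all $z\in K_x$.
\item
A fiber preserving map $\Psi:E\to E$ points into $K$ if $\Psi(y)$ lies in the
tangent cone of $K_x$ at $y$ for all $x\in M$ and $y\in\partial K_x$. This means
that $\ip{\Psi(y)}{\xi}\le 0$ for every outward normal $\xi$ at $y$.
\item
The set $K_x$ is strictly convex at $y$ if some supporting hyperplane meets $K_x$
only at $y$.
\end{enumerate}
\end{definition}

The pointwise notion in (iii) is used in \cite{ss} without a definition. We take it
in this wide sense so that it covers every use made of it there; see Section
\ref{final}.

\begin{mythm}{\bf (Savas-Halilaj--Smoczyk).}\label{thmA}
Let $K\subset E$ be closed, convex in each fiber and invariant under parallel
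transport, and let $\Psi$ be a smooth fiber preserving map pointing into $K$. Suppose
that a section $\phi$ takes its values in $K$ and solves
$$\LL\phi+\Psi(\phi)=0.$$
If $\phi(x_0)\in\partial K_{x_0}$ at some interior point $x_0$ of $M$, then
$\phi(x)\in\partial K_x$ for all $x\in M$. If moreover $K_{x_0}$ is strictly convex
at $\phi(x_0)$, then $\nabla\phi=0$.
\end{mythm}

The argument in \cite{ss} writes the equation in a local frame, controls the new
zeroth order terms by a lemma of C.~B\"ohm and B.~Wilking \cite{bw}, and quotes the
euclidean theorem for both conclusions. It therefore rests on \cite{evans} and
\cite{dalio}. The proof below uses only elementary facts on convex sets, parallel
transport along geodesics and the second derivative test. It needs no separate
analysis for the second conclusion, because it yields the following more precise
statement.

\begin{mythm}\label{thmB}
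Let $K$, $\Psi$ and $\phi$ be as in Theorem \ref{thmA}. Parallel transport along any
piecewise smooth curve from $x$ to $x'$ in the interior of $M$ takes outward normals
at $\phi(x)$ to outward normals at $\phi(x')$.
\end{mythm}

The idea is to measure the distance to $K$ from outside. A unit vector $\xi$ is an
outward normal at $\phi$ exactly when a displacement of $\phi$ by $w\xi$, $w>0$, ends
at distance $w$ from $K$. We take for $w$ an exponential weight and show that, if
this distance falls short of $w$ at the center of a ball, then it does so throughout
the ball.

Several ingredients are borrowed. The exponential weight is Hopf's, and touching a
non-smooth function by a smooth one goes back to E.~Calabi \cite{calabi}. The
distance to $K$, the parallel extension of a normal and the Lipschitz estimate for
$\Psi$ at the nearest point come from the proof of Hamilton's weak maximum principle
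\cite{hamilton}; see also \cite{chowlu,pulemotov}. Conclusions like that of Theorem
\ref{thmB} are known for null spaces of non-negative tensors
\cite[Lemma 8.2]{hamilton}, and S.~Brendle and R.~Schoen \cite{bs} obtained one for
frames of zero isotropic curvature from the maximum principle of J.-M.~Bony
\cite{bony}. What we add is the comparison function \eqref{f}. We have not found this
function, or Theorem \ref{thmB} for general convex sets, in the literature.

Section \ref{sec2} contains the proofs of Theorems \ref{thmA} and \ref{thmB}. In
Section \ref{sec3} we deduce the version for symmetric tensors and comment on the
hypotheses.

\section{The strong maximum principle for sections}\label{sec2}

\subsection{Convex sets}
Let $\KK$ be a non-empty closed convex subset of a euclidean space and let
$d=\dist(\cdot,\KK)$. We need three elementary facts.
\begin{enumerate}[(a)]
\item
A point of $\KK$ has an outward normal if and only if it lies in $\partial\KK$.
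\item
If $v\notin\KK$ and $z$ is the point of $\KK$ nearest to $v$, then $(v-z)/|v-z|$ is
an outward normal at $z$. For any outward normal $\eta$ at any $z\in\KK$,
$$d(u)\ge\ip{u-z}{\eta}\quad\text{for all }u.$$
\item
If $y\in\KK$, $|\xi|=1$ and $0\le t\le 1$, then
$$d(y+t\xi)\le t\,d(y+\xi)\le t,$$
and $d(y+\xi)=1$ if and only if $\xi$ is an outward normal at $y$.
\end{enumerate}
For (a) and the first part of (b) see \cite[Sections 1.2 and 1.3]{schneider}. The
inequality in (b) holds because $\KK$ lies in the half-space
$\ip{\cdot-z}{\eta}\le0$. The inequalities in (c) follow from the convexity of $d$
and $d(y)=0$. Finally, $d(y+\xi)=1$ means that $y$ is the point nearest to $y+\xi$,
so the last assertion follows from (b).

In the bundle we write $d(v)=\dist(v,K_x)$ for $v\in E_x$. Parallel transport along a
curve from $x$ to $x'$ is a linear isometry taking $K_x$ onto $K_{x'}$. Hence, in a
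trivialization by parallel transport along the rays of a chart, $d$ does not depend
on the base point. In particular, $d$ is continuous on $E$.

\subsection{Radial extensions}
A change of the metric of $M$ alters $\nabla^2$ only by a first order term, which can
be absorbed in $b$. We may therefore give $M$ the metric whose inverse is $a$, so that
$$\LL=\Delta+\nabla_b.$$
From now on geodesics and distances in $M$ refer to this metric. By a \textit{normal
ball} about $p$ we mean a closed geodesic ball that lies in a normal coordinate
neighborhood of $p$ in the interior of $M$.

The \textit{radial extension} of a vector in $E_p$ is the smooth section $\eta$
obtained by transporting it along the geodesics issuing from $p$. Its first and second
covariant derivatives along these geodesics vanish, so $\nabla\eta=0$ and
$\LL\eta=0$ at $p$. Consequently, for every section $\psi$ and every $X\in T_pM$,
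\begin{equation}\label{radial}
X\ip{\psi}{\eta}=\ip{\nabla_X\psi}{\eta}\quad\text{and}\quad
\LL\ip{\psi}{\eta}=\ip{\LL\psi}{\eta}\quad\text{at }p.
\end{equation}

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmB}}
All the analysis is in the following lemma.

\begin{lemma}\label{key}
Let $K$, $\Psi$ and $\phi$ be as in Theorem \ref{thmA}. Let $B$ be a normal ball of
radius $R$ about $p$, let $r=\dist(p,\cdot)$, and let $\xi$ be the radial extension
of a unit vector in $E_p$. If $\xi(p)$ is not an outward normal at $\phi(p)$, then
$\xi(x)$ is not an outward normal at $\phi(x)$ for any $x$ with $r(x)<R$.
\end{lemma}

\begin{proof}
By (c) and continuity, there are $\delta>0$ and $\rho\in(0,R)$ such that
\begin{equation}\label{center}
d(\phi+\xi)\le 1-\delta R\quad\text{where }r\le\rho.
\end{equation}
Choose $C>0$ which bounds $|\LL r|$ and $|\LL\xi|+\delta|\LL r|$ on the annulus
$\rho\le r\le R$, and which satisfies
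$$|\Psi(v)-\Psi(\phi(x))|\le C|v-\phi(x)|$$
whenever $x\in B$, $v\in E_x$ and $|v-\phi(x)|\le 2$. Fix $\alpha\ge C$ with
$2\alpha\delta>3C$, and define on $B$ the continuous functions
\begin{equation}\label{f}
w=e^{-\alpha r},\qquad c=1-\delta(R-r),\qquad f=d(\phi+w\xi)-cw.
\end{equation}
Note that $0<w\le1$, and that $c\ge 1-\delta R\ge0$ by \eqref{center}. At a point
with $r<R$ where $\xi$ is an outward normal at $\phi$, (b) gives $f\ge(1-c)w>0$. So it
suffices to prove the following.

\smallskip
{\bf Claim.} \textit{The function $f$ is non-positive on $B$.}
\smallskip

Suppose instead that $f$ attains a positive maximum at $q$. By (c),
$$f\le w\bigl(d(\phi+\xi)-c\bigr).$$
The right hand side is non-positive for $r\le\rho$ by \eqref{center}, and for $r=R$
because $c=1$ there. Thus $\rho<r(q)<R$.

Since $f(q)>0$ and $c\ge0$, the vector $v=(\phi+w\xi)(q)$ lies outside $K_q$. Let $z$
be its nearest point in $K_q$, put $\eta=(v-z)/|v-z|$, and extend $z$ and $\eta$
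radially from $q$. By the invariance of $K$, the section $z$ takes values in $K$ and
$\eta$ remains an outward normal at $z$. Therefore (b) gives, near $q$,
$$f\ge F:=\ip{\phi-z}{\eta}+wh,\qquad\text{where }h:=\ip{\xi}{\eta}-c,$$
with equality at $q$. So the smooth function $F$ has a positive local maximum at $q$.
Because $\ip{\phi-z}{\eta}\le0$, we also get $h(q)>0$.

We now compute at $q$, using \eqref{radial} for $\eta$. The function $\ip{z}{\eta}$
is constant, $\ip{\Psi(z)}{\eta}\le0$, and $|z-\phi|\le d(v)+w\le2w$. Hence
$$\LL\ip{\phi-z}{\eta}=-\ip{\Psi(\phi)}{\eta}
\ge\ip{\Psi(z)-\Psi(\phi)}{\eta}\ge-2Cw.$$
Since $\nabla_{\partial_r}\xi=0$, where $\partial_r$ is the gradient of $r$, we have
$\partial_rh=-\delta$. Moreover,
$$\LL h=\ip{\LL\xi}{\eta}-\delta\LL r\ge-C
\quad\text{and}\quad \LL w=\alpha(\alpha-\LL r)w\ge0.$$
It follows that
$$\LL(wh)=h\,\LL w-2\alpha w\,\partial_rh+w\,\LL h\ge(2\alpha\delta-C)w.$$
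Adding the two estimates gives $\LL F\ge(2\alpha\delta-3C)w>0$ at $q$, which is
impossible at a local maximum. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The contrapositive of Lemma \ref{key} is the assertion for a radial geodesic running
from an inner point of a normal ball to its center. Given a piecewise smooth curve in
the interior of $M$, compactness provides an $R>0$ such that each of its points is the
center of a normal ball of radius $R$. So the assertion holds for all sufficiently fine
geodesic polygons inscribed in the curve. As the mesh tends to zero, their parallel
transports converge to that of the curve, and the set of outward normals at $\phi(x')$
is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (a) there is an outward normal $\xi_0$ at $\phi(x_0)$. Join $x_0$ to an interior
point $x$ by any piecewise smooth curve in the interior of $M$, and let $P$ be the
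parallel transport along it. By Theorem \ref{thmB}, $P\xi_0$ is an outward normal at
$\phi(x)$, so $\phi(x)\in\partial K_x$. This extends to $x\in\partial M$, because the
condition $d(\phi+\xi)=1$ is closed in the unit sphere bundle of $E$, whose fibers
are compact.

If $K_{x_0}$ is strictly convex at $\phi(x_0)$, choose $\xi_0$ so that $\phi(x_0)$ is
the only maximum point of $\ip{\cdot}{\xi_0}$ on $K_{x_0}$. Then $P\phi(x_0)$ is the
only maximum point of $\ip{\cdot}{P\xi_0}$ on $K_x$. We have just seen that $\phi(x)$
is such a maximum point, so
$$\phi(x)=P\phi(x_0).$$
Since the curve was arbitrary, $\nabla\phi=0$ in the interior of $M$, and by
continuity on all of $M$.
\end{proof}

\section{An application and some remarks}\label{sec3}

\subsection{Symmetric $2$-tensors}
The form of the principle that is applied to minimal maps in \cite{ss} follows at
once, together with the elliptic counterpart of Hamilton's statement on null spaces.

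\begin{corollary}\label{tensor}
Let $\Psi$ be a smooth fiber preserving map of $\Sym(E^*\otimes E^*)$ such that
$\Psi(\vartheta)(v,v)\ge0$ whenever $\vartheta\ge0$ and $v\in\ker\vartheta$. If
$\phi\ge0$ solves $\LL\phi+\Psi(\phi)=0$, then $\ker\phi$ is invariant under parallel
transport in the interior of $M$. In particular, if $\phi$ is degenerate (respectively
zero) at one interior point, then it is degenerate (respectively zero) everywhere.
\end{corollary}

\begin{proof}
Identify $E$ with $E^*$ and let $K$ be the set of non-negative forms. It is closed,
convex in each fiber and invariant under parallel transport. Let $\xi$ be an outward
normal at $\vartheta$. Testing Definition \ref{defn}(i) with $0$, $2\vartheta$ and
$\vartheta+v\otimes v$ gives $\ip{\vartheta}{\xi}=0$ and $\xi\le0$. Thus
$\xi=-\sum_iv_i\otimes v_i$ with $v_i\in\ker\vartheta$, and so $\Psi$ points into
$K$. A unit vector $v$ lies in $\ker\phi$ if and only if $-v\otimes v$ is an outward
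normal at $\phi$. Now apply Theorem \ref{thmB}, and use continuity on $\partial M$.
\end{proof}

\subsection{Final remarks}\label{final}

\begin{remark}
Definition \ref{defn}(iii) says that $y$ is an \textit{exposed point} of $K_x$. This
holds whenever $y\in\partial K_x$ and no segment in $\partial K_x$ contains $y$. In
particular it holds at every boundary point of a strictly convex set, and wherever the
boundary is $C^2$ with definite second fundamental form. It also holds at the vertex
of a closed convex cone containing no line, which is the case needed in \cite{ss}. The
next example shows that exposed points cannot be replaced by extreme points in Theorem
\ref{thmA}.
\end{remark}

\begin{example}
Let $k:\R\to\R$ be smooth, with $k=0$ on $(-\infty,0]$ and $k''>0$ on $(0,\infty)$.
In the trivial bundle $\R\times\R^2$ over $M=\R$ put
$$K_x=\{(s,t):t\ge k(s)\},\quad\Psi(s,t)=(2,2k'(s)),\quad\phi(x)=(-x^2,0).$$
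The field $\Psi$ is tangent to $\partial K_x$, so it points into $K$, and
$\phi''+\Psi(\phi)=0$. The value $\phi(0)=(0,0)$ is an extreme point of $K_0$, but
$\phi$ is not constant. As Theorem \ref{thmB} predicts, $(0,-1)$ is an outward normal
at every $\phi(x)$.
\end{example}

\begin{remark}
The proof uses only that $\phi$ is of class $C^2$, that $b$ is locally bounded, and
that $\Psi$ is Lipschitz in the fibers, uniformly on compact subsets of $E$. The sets
$K_x$ may be unbounded or have empty interior.
\end{remark}

\end{document}
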